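# Inclusion–exclusion with $m^{\ln\ln n+O(1)}$ terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goaoc, Matoušek, Paták, Safernová and Tancer proved that $n$ sets with $m$ nonempty Venn regions admit an inclusion–exclusion formula with $m^{O(\log^2 n)}$ terms and coefficients $\pm1$. We reduce the number of terms to $m^{\ln\ln n+O(1)}$. Our formula is computed deterministically, each term involves at most $\log_2(m+1)$ sets, and its truncations satisfy the Bonferroni inequalities. We also prove a lower bound that matches up to a factor $m^{O(1)}$ for all formulas with the classical signs and the Bonferroni property. In particular, abstract tubes of polynomial size need not exist.

## 1. Introduction

Let $F_1,\dots,F_n$ be sets, and write $F_I=\bigcap_{i\in I}F_i$. Their *Venn diagram* $\mathcal V$ is the family of all sets $\{i:x\in F_i\}$ with $x\in\bigcup_i F_i$. Let $m=|\mathcal V|$. An *inclusion–exclusion formula* is an identity

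$$\mu\Big(\bigcup_i F_i\Big)=\sum_{\emptyset\ne I\subseteq[n]}\alpha_I\,\mu(F_I)$$

that holds for every finite measure $\mu$ for which the $F_i$ are measurable.

A *Bonferroni formula* is a choice of weights $w_I\ge0$, for $\emptyset\neq I\subseteq[n]$, such that for every such $\mu$ the truncated sum

$$B_k=\sum_{1\le |I|\le k}(-1)^{|I|+1}w_I\,\mu(F_I)$$

is at least $\mu(\bigcup_i F_i)$ for all odd $k$ and at most $\mu(\bigcup_i F_i)$ for all even $k$. Taking $k=n$ and $k=n+1$ shows that the full sum is an exact inclusion–exclusion formula. Its *size* is $\sum_I w_I$. The classical formula has all $w_I=1$.

### Previous results

An *abstract tube* is a simplicial complex on $[n]$ whose induced subcomplex on each $\tau\in\mathcal V$ is contractible. Naiman and Wynn proved that giving weight 1 to the faces of an abstract tube, and weight 0 to all other sets, yields a Bonferroni formula ([10]; see also [2, Theorem 3.1.9]). Small tubes are known for special families, such as balls and halfspaces.

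For arbitrary families, the best bounds I know of are those of Goaoc, Matoušek, Paták, Safernová and Tancer [5].

- A randomized algorithm constructs an abstract tube with $m^{O(\log^2 n)}$ faces, each with $O(\log m\log n)$ vertices.
- For every $\varepsilon>0$, some families require $\sum_I|\alpha_I|=\Omega(m^{2-\varepsilon})$ in every inclusion–exclusion formula.

They left open whether polynomially many terms with coefficients $\pm1$ always suffice.

### New results

Throughout, $m\ge3$ and

$$\ell=\ln m,\qquad \lambda=\ln\ln\max\{e,\ n/\ln m\}.$$

Thus $0\le\lambda\le\ln\ln n$ for $n\ge3$. All implicit constants are absolute.

**Theorem 1.** Every family of $n$ sets with Venn diagram of size $m$ has a Bonferroni formula with all weights in $\{0,1\}$ such that

1. it has at most $m^{\lambda+18}$ terms, and
2. every term involves at most $\log_2(m+1)$ sets.

The formula can be computed deterministically from $\mathcal V$ in time $m^{\lambda+O(1)}n^{O(1)}$. In the definition of $\lambda$, one may replace $n$ by $\min(n,m)$.

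Part 2 is best possible, even for arbitrary real coefficients. Let $D=\lfloor\log_2(m+1)\rfloor$, and suppose that $\mathcal V$ contains all nonempty subsets of $[D]$. The equations $\sum_{\emptyset\ne I\subseteq\tau}\alpha_I=1$ for $\tau\in\mathcal V$ then force $\alpha_{[D]}=\pm1$.

Part 1 is best possible for Bonferroni formulas, apart from the constant 18.

**Theorem 2.** There is an absolute constant $C$ with the following property. Whenever $3\le n\le m\le 2^n-1$, there is a family of $n$ sets with Venn diagram of size $m$ for which every Bonferroni formula has size at least $m^{\lambda-C}$. In particular, every abstract tube for this family has at least $m^{\lambda-C}$ faces.

So the worst-case size of a smallest Bonferroni formula is $m^{\lambda+O(1)}$. For $m=n$ it is $n^{\ln\ln n+O(1)}$.

The same algorithm does better on structured families. The VC-dimension of $\mathcal V$ is the largest size of a set $J$ such that every subset of $J$ has the form $\tau\cap J$ with $\tau\in\mathcal V$.

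**Theorem 3.** If $\mathcal V$ has VC-dimension at most $d$, where $d\ge 1$, then the bound in Theorem 1(1) can be replaced by $m^{\ln d+O(1)}$.

Thus polynomially many $\pm1$ terms suffice whenever the VC-dimension is bounded. Section 6 gives applications to sparse polynomials and to Möbius functions of lattices.

Two questions remain open. Theorem 2 does not cover arbitrary $\pm1$ formulas, so it does not exclude a polynomial bound for those. Also, the terms in Theorem 1 need not form a simplicial complex, so I do not obtain a matching upper bound for abstract tubes.

### Method

The upper bound uses three familiar ideas:

- recursion on deletions and links, as in the theory of evasiveness [6];
- branching according to the frequency of a variable [3, 4];
- greedy hitting sets [8].

The main point is to maintain a separate greedy hitting set at every frequency scale, throughout the recursion. One branching step then makes progress at all these scales simultaneously. The lower bound combines random sets of many densities with polynomial interpolation.

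## 2. A combinatorial reformulation

Given weights $w_I\ge 0$, set $w_\emptyset=1$ and

$$P_k(\tau)=\sum_{I\subseteq\tau,\ |I|\le k}(-1)^{|I|}w_I .$$

Let $\operatorname{reg}(\tau)$ be the set of points lying in exactly those $F_i$ with $i\in\tau$. Then

$$\mu\Big(\bigcup_iF_i\Big)-B_k=\sum_{\tau\in\mathcal V}P_k(\tau)\,\mu(\operatorname{reg}(\tau)).$$

Since $\mu$ may be a point mass in any region, the weights form a Bonferroni formula if and only if

$$(-1)^kP_k(\tau)\ge0\qquad\text{for all }k\ge0\text{ and }\tau\in\mathcal V. \tag{1}$$

Let $\mathcal W$ be a family of nonempty subsets of a finite set $X$. Call $\mathcal K\subseteq2^X$ a *sieve for* $\mathcal W$ if $\emptyset\in\mathcal K$ and, for every $\tau\in\mathcal W$, the family

$$\mathcal K[\tau]=\{I\in\mathcal K:I\subseteq\tau\}$$

can be partitioned into pairs of the form $\{I,I\cup\{j\}\}$ with $j\notin I$.

Suppose that $w$ is the indicator function of a sieve for $\mathcal V$. In $P_k(\tau)$, a pair with sizes $k$ and $k+1$ contributes $(-1)^k$, and every other pair contributes 0. Hence (1) holds, and it suffices to construct small sieves.

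## 3. The algorithm

The input is a family of at most $m$ nonempty subsets of $[n]$. The number $\ell=\ln m>1$ stays fixed during the recursion.

A recursive call has a ground set $X$ and a family $\mathcal W$ of nonempty subsets of $X$. An integer $s\ge1$ is an *active scale* of the call if

$$|X|>e^{s+1}\ell .$$

For each active scale, the call also receives a set $H_s\subseteq X$. We always write

$$\mathcal S_s=\{\tau\in\mathcal W:\tau\cap H_s=\emptyset\},$$

using the current values of $\mathcal W$ and $H_s$. In the initial call, $X=[n]$ and all the $H_s$ are empty. We use the notation $i*\mathcal K=\{I\cup\{i\}:I\in\mathcal K\}$.

**Step 0.** If $\mathcal W=\emptyset$, return $\{\emptyset\}$.

**Step 1.** For each active scale $s$, do the following. While some element of $X$ lies in more than $e^{-s}|\mathcal S_s|$ members of $\mathcal S_s$, insert the least such element into $H_s$ and update $\mathcal S_s$.

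**Step 2.** Let $i$ be the least element of $X$ that lies in no $H_s$ with $s$ active. Put

$$\mathcal W_0=\{\tau\in\mathcal W:i\notin\tau\},\qquad \mathcal W_1=\{\tau\setminus\{i\}:i\in\tau\in\mathcal W,\ \tau\ne\{i\}\}.$$

**Step 3.** Write $\mathcal K(\mathcal U)$ for the output of a recursive call with ground set $X\setminus\{i\}$ and family $\mathcal U$. That call receives its own copy of the current $H_s$ for each scale that is still active.

- **(a)** If $\{i\}\notin\mathcal W$, return $\mathcal K(\mathcal W_0\cup\mathcal W_1)$.
- **(b)** If $\{i\}\in\mathcal W$ and $|\mathcal W_0|\le|\mathcal W_1|$, compute $\mathcal K'=\mathcal K(\mathcal W_0)$ and return $\mathcal K'\cup(i*\mathcal K')$.
- **(c)** Otherwise return $\mathcal K(\mathcal W_0\cup\mathcal W_1)\cup\big(i*\mathcal K(\mathcal W_1)\big)$.

Only case (c) makes two recursive calls. In that case, we call the passage to the child with family $\mathcal W_1$ a *right turn*.

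**Lemma 4.** Along any path of the recursion tree, $|\mathcal S_s|$ never increases while $s$ is active. The element $i$ required in Step 2 always exists.

*Proof.* We argue by induction along the path. Enlarging $H_s$ cannot increase $|\mathcal S_s|$. Every member of a child's family has the form $\tau\setminus\{i\}$ with $\tau\in\mathcal W$. Since $i\notin H_s$, this set misses $H_s$ exactly when $\tau$ does. So passing to a child cannot increase $|\mathcal S_s|$ either.

An insertion into $H_s$ requires $\mathcal S_s\neq\emptyset$, and it multiplies $|\mathcal S_s|$ by at most $1-e^{-s}$. Suppose $h\ge1$ insertions have occurred along the path. Looking at the moment just before the last one gives

$$1\le m\exp(-(h-1)e^{-s}).$$

Hence $|H_s|\le1+e^s\ell$.

If the active scales are $1,\dots,a$ with $a\ge1$, it follows that

$$\sum_{s=1}^a|H_s|\le a+\frac e{e-1}e^a\ell\le\Big(\frac1e+\frac e{e-1}\Big)e^a\ell<2e^a\ell<|X|.$$

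If no scale is active, any element of $X$ is eligible, and $X\ne\emptyset$ because $\mathcal W\neq\emptyset$. ∎

Each recursive step removes one element from $X$, so the algorithm terminates.

**Lemma 5.** Every call returns a sieve $\mathcal K$ for its family $\mathcal W$. If the subtree of the call has $\Lambda$ leaves, then

$$|\mathcal K|\le(|\mathcal W|+1)\Lambda,\qquad\text{and}\qquad 2^{|I|}\le|\mathcal W|+1\ \text{ for all }I\in\mathcal K .$$

*Proof.* We use induction on $|X|$. The claims are clear in Step 0, and $\emptyset\in\mathcal K$ in every case. Let $\tau\in\mathcal W$. We first partition $\mathcal K[\tau]$ into pairs.

In case (a), $\tau\setminus\{i\}$ belongs to $\mathcal W_0\cup\mathcal W_1$, so induction applies.

In case (b), induction applies if $i\notin\tau$. If $i\in\tau$, pair each $I\in\mathcal K'[\tau]$ with $I\cup\{i\}$.

In case (c), there are three possibilities.

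- If $i\notin\tau$, only the first recursive output contributes, and induction applies.
- If $\tau=\{i\}$, then $\mathcal K[\tau]=\{\emptyset,\{i\}\}$ is a single pair.
- Otherwise $\tau\setminus\{i\}$ belongs to both recursive families. Take both inductive pairings, adding $i$ to every set in the second.

For the numerical bounds, note that no child's family is larger than $\mathcal W$. In cases (b) and (c),

$$|\mathcal W|+1=(|\mathcal W_0|+1)+(|\mathcal W_1|+1).$$

In case (b), the output doubles in size and its sets grow by at most one element, while $2(|\mathcal W_0|+1)\le|\mathcal W|+1$. In case (c), the output sizes add, and so do the leaf counts. Only the sets from $\mathcal K(\mathcal W_1)$ grow, and $2(|\mathcal W_1|+1)\le|\mathcal W|+1$. Both bounds follow. ∎

## 4. Counting the terms

**Lemma 6.** Consider $b\ge1$ right turns on one path, all made from calls at which $s$ is active. If the first is made from a call with family $\mathcal W$, then

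$$b\le\frac{\ln|\mathcal W|}s .$$

*Proof.* At each of these turns, consider the number of members of $\mathcal S_s$ that contain the chosen element $i$. It is at most $e^{-s}|\mathcal S_s|$, by Step 1. It is at least 1, since $\{i\}\in\mathcal S_s$. If $s$ is still active in the right child, this number also bounds $|\mathcal S_s|$ there. Together with Lemma 4, these facts give $1\le e^{-sb}|\mathcal W|$. ∎

For a path from the root to a leaf, let $b_s$ be the number of right turns made from calls at which $s$ is active. By Lemma 6,

$$b_s\le\ell/s. \tag{2}$$

Let $\beta$ be the maximum of $\sum_s b_s$ over all such paths.

**Lemma 7.** The recursion tree has at most $m^{15.5}e^\beta$ leaves. The output has at most $m^{17}e^\beta$ members.

*Proof.* Encode a leaf by the set $R\subseteq[n]$ of values of $|X|$ at which its path turns right. Since $|X|$ drops by exactly one at each step, distinct leaves have distinct codes.

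Let $a(N)$ be the number of active scales when $|X|=N$. Define

$$g(N)=a(N)+2\ln(a(N)+1),\qquad g(R)=\sum_{N\in R}g(N).$$

If $a(N)=a$, then $N\le e^{a+2}\ell$. Therefore

$$\sum_{N=1}^ne^{-g(N)}\le\sum_{a\ge0}e^{a+2}\ell\cdot\frac{e^{-a}}{(a+1)^2}=\frac{e^2\pi^2}6\,\ell .$$

It follows that

$$\sum_{R\subseteq[n]}e^{-g(R)}=\prod_{N=1}^n\big(1+e^{-g(N)}\big)\le\exp\Big(\frac{e^2\pi^2}6\ell\Big). \tag{3}$$

On the other hand, $g(N)\le\sum_{s=1}^{a(N)}(1+2/s)$. So by (2), the code $R$ of any leaf satisfies

$$g(R)\le\sum_s\Big(1+\frac2s\Big)b_s\le\beta+\frac{\pi^2}3\ell .$$

Each leaf thus contributes at least $\exp(-\beta-\pi^2\ell/3)$ to the sum in (3). Since $(e^2+2)\pi^2/6<15.5$, the first claim follows. The second follows from Lemma 5 and $m+1\le m^{3/2}$. ∎

**Proof of Theorem 1.** Let $A=a(n)$, so that $A\le\max\{0,\ln(n/\ell)\}$. Since $b_s=0$ for $s>A$, inequality (2) gives

$$\beta\le\ell\sum_{s=1}^A\frac1s\le(1+\lambda)\ell .$$

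By Lemmas 5 and 7, the output is a sieve with at most $m^{\lambda+18}$ members, each of size at most $\log_2(m+1)$. By Section 2, it gives the required formula.

The recursion has depth at most $n$. Each call takes time polynomial in $n$ and $m$, apart from copying its output. Lemma 7 therefore gives the stated running time.

Finally, before starting we may choose one element from each input set, and intersect all input sets with the set $X$ of chosen elements. Then $|X|\le\min(n,m)$. The intersections are nonempty, and a sieve on $X$ for them is also a sieve for the original family. ∎

**Proof of Theorem 3.** The preprocessing just described does not increase the VC-dimension. So assume $n\le m$, which gives $A\le\ell$. By Lemma 7, it suffices to show that every path satisfies $\sum_sb_s\le\ell\ln d+O(\ell)$.

Put $q=\ell/d$. By (2),

$$\sum_{s\ge q}b_s\le\ell\sum_{q\le s\le\ell}\frac1s\le\ell(1+\ln d).$$

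If $q\le 1$, we are done. Otherwise let $1\le s<q$.

The family of every call consists of traces of $\mathcal V$ on its ground set. The Sauer–Shelah lemma [11] says that, for $N\ge d$, there are at most $(eN/d)^d$ traces on a set of size at most $N$. The right turns counted by $b_s-b_{2s}$ are made from calls with $|X|\le e^{2s+1}\ell$. Lemma 6 therefore gives

$$b_s-b_{2s}\le\frac{d(2s+2+\ln q)}s\le4d+\frac{d\ln q}s .$$

Apply this to $s,2s,4s,\dots$ until the index $t$ is at least $q$, at which point $b_t\le d$ by (2). We obtain

$$b_s\le5d+4d\log_2(q/s)+\frac{2d\ln q}s .$$

Now $\sum_{s<q}\ln(q/s)\le q$ and $(\ln q)\sum_{s<q}1/s=O(q)$. Hence $\sum_{s<q}b_s=O(dq)=O(\ell)$. ∎

## 5. The lower bound

For a Bonferroni formula, let $f_r=\sum_{|I|=r}w_I$, so that $f_0=1$.

A *$(p,k)$-sample* is a nonempty finite list of subsets of $[n]$, with repetitions allowed, that has the following property. For every $I\subseteq[n]$ with $|I|\le k$, the fraction of entries containing $I$ lies between $(1-e^{-4k})p^{|I|}$ and $(1+e^{-4k})p^{|I|}$.

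**Lemma 8.** Let $k\ge1$ and $0<\theta\le1/2$, and put $z_j=1+j/k$ for $0\le j<k$. Suppose that for each $j$ there is a $(\theta z_j,k)$-sample whose entries all belong to $\mathcal V$. Then every Bonferroni formula satisfies

$$f_k\ge e^{-4k}\,\theta^{-(k-r)}f_r\qquad(0\le r\le k).$$

*Proof.* The case $r=k$ is trivial. By (1), every $\tau\in\mathcal V$ satisfies

$$|P_{k-1}(\tau)|\le|P_{k-1}(\tau)|+|P_k(\tau)|=\sum_{I\subseteq\tau,\ |I|=k}w_I . \tag{4}$$

Define

$$Q(z)=\sum_{r<k}(-1)^rf_r\theta^rz^r,\qquad \Sigma=\sum_{r<k}f_r\theta^r .$$

Thus $\Sigma$ is the sum of the absolute values of the coefficients of $Q$.

Average over the $j$th sample, using $w_I\ge0$ and $z_j\le2$. The average of $P_{k-1}(\tau)$ differs from $Q(z_j)$ by at most $e^{-4k}2^k\Sigma$. The average of the right side of (4) is at most $2^{k+1}f_k\theta^k$. Hence

$$|Q(z_j)|\le2^k\big(2f_k\theta^k+e^{-4k}\Sigma\big). \tag{5}$$

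Since $\deg Q<k$, Lagrange interpolation gives

$$Q(z)=\sum_{j=0}^{k-1}Q(z_j)\prod_{h\ne j}\frac{z-z_h}{z_j-z_h}.$$

The absolute values of the coefficients of the $j$th product sum to at most $(3k)^{k-1}/(j!\,(k-1-j)!)$. Moreover,

$$\sum_{j=0}^{k-1}\frac{(3k)^{k-1}}{j!\,(k-1-j)!}=\frac{(6k)^{k-1}}{(k-1)!}\le\frac{(6e)^k}6 .$$

Combining this with (5) and $12e<e^4$ gives

$$\Sigma\le\tfrac13e^{4k}f_k\theta^k+\tfrac16\Sigma .$$

So for every $r<k$ we have $f_r\theta^r\le\Sigma\le e^{4k}f_k\theta^k$. ∎

**Proof of Theorem 2.** Any family $\mathcal V$ of nonempty subsets of $[n]$ is the Venn diagram of the sets $F_i=\{\tau\in\mathcal V:i\in\tau\}$. It therefore suffices to construct $\mathcal V$.

Let $K_0$ be a sufficiently large absolute constant. If $n/\ell<K_0$, then $\lambda$ is bounded. In this case take any $\mathcal V$ of size $m$ that contains all singletons. Every Bonferroni formula has size at least 1, which suffices if $C$ is large enough.

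Assume from now on that $n/\ell\ge K_0$. Since $m\ge n\ge K_0$, the number $\ell$ is also large.

*Construction.* Set

$$T=\Big\lfloor\sqrt{\ln\frac n{2\ell}}\Big\rfloor,\qquad L=\ell-4\ln\ell,\qquad M=\Big\lfloor \frac m{\ell^2}\Big\rfloor .$$

For $1\le t\le T$, set

$$\theta_t=e^{-t^2},\qquad k_t=\Big\lfloor\frac L{t^2+8}\Big\rfloor .$$

Note that $T^2\le\ell$, $k_t\le\ell/9$ and $\theta_tn\ge2\ell$.

For each $t$ and each $0\le j<k_t$, draw a list of $M$ independent random subsets of $[n]$. In this list, each element is included in each subset independently with probability $p=\theta_t(1+j/k_t)$. There are at most $\ell^2$ lists, so at most $m$ sets are drawn. Each set is empty with probability at most $e^{-2\ell}=m^{-2}$.

Fix a list and a nonempty $I$ with $|I|\le k_t$. The Chernoff bound states that a binomial variable $Y$ satisfies

$$\Pr\big(|Y-\mathbb EY|>\eta\,\mathbb EY\big)\le2e^{-\eta^2\mathbb EY/3}\qquad(0<\eta\le1).$$

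So the $(p,k_t)$-sample condition fails for $I$ with probability at most

$$2\exp\big(-\tfrac13Me^{-(t^2+8)k_t}\big)\le2\exp\big(-\tfrac13Me^{-L}\big)\le2e^{-\ell^2/6}.$$

There are at most $n^{k_t}\le e^{\ell^2/9}$ such sets $I$. The probability that some drawn set is empty, or that some list is not a sample, is thus at most

$$1/m+2\ell^2e^{-\ell^2/18}<1.$$

Fix an outcome in which neither happens. Let $\mathcal V$ consist of the drawn sets, padded with other nonempty sets to have size exactly $m$. The resulting sets $F_i$ are nonempty and distinct, by the sample condition for $t=1$ and $|I|\le2$.

*Growth of the weights.* Consider any Bonferroni formula for $\mathcal V$, and put $k_{T+1}=0$. For $1\le t\le T$ we have

$$f_{k_t}\ge\exp\big(t^2(k_t-k_{t+1})-4k_t\big)\,f_{k_{t+1}}.$$

This follows from Lemma 8 if $k_t\ge1$, and it is trivial if $k_t=0$. Chaining these inequalities, using $f_0=1$, and summing by parts gives

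$$\ln f_{k_1}\ge\sum_{t=1}^T(2t-5)k_t .$$

Since $L(t^{-2}-8t^{-4})-1\le k_t\le\ell t^{-2}$, we get

$$\ln f_{k_1}\ge2L\ln T-16\ell\sum_{t\ge1}t^{-3}-T(T+1)-5\ell\sum_{t\ge1}t^{-2}\ge2L\ln T-30\ell .$$

For large $K_0$ we have $\lambda-1\le2\ln T\le\ln\ell$. Hence

$$\ln f_{k_1}\ge(\lambda-1)\ell-4\ln^2\ell-30\ell\ge(\lambda-32)\ell .$$

As $k_1\ge1$, the size of the formula is at least $f_{k_1}\ge m^{\lambda-32}$. The statement about abstract tubes follows from the Naiman–Wynn theorem quoted in Section 1. ∎

## 6. Two applications

Let $r\ge3$. By the proof of Theorem 1, every family $\mathcal W$ of at most $r$ nonempty finite sets has a sieve $\mathcal K$ with $|\mathcal K|\le r^{\ln\ln r+18}$. Such a sieve satisfies

$$\sum_{I\in\mathcal K[\tau]}(-1)^{|I|}=\begin{cases}1&\text{if }\tau=\emptyset,\\0&\text{if }\tau\in\mathcal W.\end{cases} \tag{6}$$

### Sparse polynomials

For a multilinear polynomial $f=\sum_Sc_S\prod_{i\in S}x_i$, write $\|f\|_1=\sum_S|c_S|$. Knop, Lovett, McGuire and Yuan proved that a Boolean function on $\{0,1\}^n$ with $r$ monomials has $\|f\|_1\le n^{O(\log^5r)}$. They conjectured the bound $r^{O(1)}$ [7, Claim 6.4 and Conjecture 6.5]. See [1] for related quasi-polynomial bounds.

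**Corollary 9.** If a real multilinear polynomial $f$ has at most $r\ge3$ monomials, then

$$\|f\|_1\le r^{\ln\ln r+19}\max_{x\in\{0,1\}^n}|f(x)| .$$

*Proof.* Fix $S$ with $c_S\neq0$. Take a sieve $\mathcal K\subseteq 2^S$ as above for the family $\{S\setminus U:U\subsetneq S,\ c_U\ne0\}$. By (6),

$$\sum_{I\in\mathcal K}(-1)^{|I|}f(\mathbf 1_{S\setminus I})=\sum_{U\subseteq S}c_U\sum_{I\in\mathcal K[S\setminus U]}(-1)^{|I|}=c_S .$$

So $|c_S|\le|\mathcal K|\max|f|$. Now sum over $S$. ∎

### Möbius functions of lattices

Ziegler [12] studied how large the Möbius function of a lattice with $r$ elements can be. The bound $r^{O(\log r)}$ follows from Meshulam's theorem [9] that nonzero reduced homology of the proper part in dimension $k-2$ forces $r\ge2^k$.

**Corollary 10.** Every lattice $\mathcal L$ with $r\ge3$ elements satisfies

$$\sum_{x\in\mathcal L}|\mu_{\mathcal L}(\hat0,x)|\le r^{\ln\ln r+18}.$$

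*Proof.* Let $\tau_x$ be the set of atoms $a\le x$, and take a sieve $\mathcal K$ as above for $\{\tau_x:x\ne\hat0\}$. Let $\nu(y)$ be the sum of $(-1)^{|I|}$ over all $I\in\mathcal K$ with join $y$. By (6), $\sum_{y\le x}\nu(y)$ equals 1 for $x=\hat0$ and equals 0 otherwise. This is the recursion that defines $\mu_{\mathcal L}(\hat0,\cdot)$. So $\nu=\mu_{\mathcal L}(\hat0,\cdot)$, and clearly $\sum_y|\nu(y)|\le|\mathcal K|$. ∎
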